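\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\title{\sc On the cases of Goryachev-Chaplygin and Kovalevskaya and conservative systems on spheres with integrals of degree six and four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We prove that the Goryachev-Chaplygin top and Selivanova's systems on $S^2$ have real-analytic integrable analogues on every sphere $S^n$. For $n\ge3$ the last integral has degree six in momenta, and for the top no smaller degree suffices. These systems come from a family with two degrees of freedom, built from two arbitrary solutions of Selivanova's equation. We also construct a fifteen-parameter family of real-analytic conservative systems on $S^2$ with an integral of degree four. It has the Kovalevskaya top on its boundary.

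\section{Introduction}

A {\it conservative system} on an $n$-dimensional manifold has a Hamiltonian $H=K+U$, where $K$ is a positive definite quadratic form in momenta and $U$ is a function of position. All integrals below are polynomials in momenta with smooth coefficients. The system is {\it integrable} if it has $n$ independent integrals in involution. Two systems are {\it equivalent} if they differ by a diffeomorphism, constant factors in $K$ and $U$, and an additive constant.

Let $S^n$ be the unit sphere in ${\bf R}^{n+1}(\gamma)$, let $L_{ij}$ be the angular momenta, and put $P_k=\sum_{i<j\le k}L_{ij}^2$. Rigid body dynamics provides two classical systems on $S^2$, see \cite{BKF}:
$$P_3+P_2+\gamma_1\qquad\mbox{and}\qquad P_3+3P_2+\gamma_1 .$$
The first is the case of Kovalevskaya, with an integral of degree four. The second is the case of Goryachev-Chaplygin, with an integral of degree three.

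Selivanova \cite{Se} included the second case in a family of systems on $S^2$ governed by the equation
\begin{equation}
2b''^2+b'b'''=b^2+bb''+b'^2 .\label{b}
\end{equation}
An algebraic form of such systems appears in \cite{DM}. Families on $S^2$ with a quartic integral and rotationally symmetric kinetic energy were found in \cite{HS,Va}, and large local families in \cite{Ye}. The Kovalevskaya top has integrable analogues in all dimensions \cite{BRS}. We have not found such an analogue of the Goryachev-Chaplygin top in the literature. The construction of new integrable systems, on closed surfaces and in higher dimensions, is posed as a problem in \cite[\S3.1]{BMMT}.

Our first aim is to prove that
\begin{equation}
H=P_{n+1}+3P_n+\gamma_1\label{GC}
\end{equation}
is integrable on $S^n$ for every $n$, as are the corresponding analogues of Selivanova's systems. For $n\ge3$ we show that (\ref{GC}) cannot be integrated by integrals of degree at most five. Our second aim is to associate a system on $S^2$ with a quartic integral to every positive ternary quartic form and every quadratic form. This gives fifteen essential parameters, and the kinetic energy need not have any continuous symmetry. We do not obtain a real-analytic system on $S^2$ itself of degree above four: our two-dimensional sextic systems on the sphere have singular potentials.

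In Section 2 we write down the smooth solutions of (\ref{b}). In Section 3 we show that any two solutions produce an integral of degree six. The product form of the potential used there goes back to \cite{Se} and, for quartic integrals, to Yehia \cite{Ye}. Sections 4 and 5 contain the two main theorems.

\section{Smooth solutions}

For $\sigma\ge1$ and $-1<s<1$ put
$$\rho(s)=(1-s^2)(s+\sigma),$$
$$W=\rho_s^2-2\rho\rho_{ss}=4(s+\sigma)^2+(1-s^2)(3s^2+4\sigma s+1).$$
Since $W_s=12\rho>0$ and $W(-1)\ge0$, we have $W>0$. Define $y$ by $dy=\sqrt W\,ds/(2\rho)$. A prime on $b$ denotes $d/dy$.

\begin{theo}
The function $b=-\rho_s/\sqrt\rho$ solves (\ref{b}), and
$$b'^2=\frac W\rho,\qquad b'^2-b^2=12s+4\sigma,\qquad u:=b''-b=\frac{12\rho^{3/2}}W .$$
\end{theo}

\noindent{\em Proof.} We have $b_s=W/(2\rho^{3/2})$, which gives the first two formulas. Differentiating the second gives the third. Thus $b'^2u=12\sqrt\rho$, and so
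\begin{equation}
(b'^2u)'=-bb'u .\label{u}
\end{equation}
This is (\ref{b}) multiplied by $b'$. \hfill$\Box$

\medbreak
Let $m(s)$ be a polynomial of degree at most one, positive on $(-1,1)$. For suitable constants $c_0,\kappa_0$,
$$\Lambda:=\frac{m\rho}W=\frac{c_0+\kappa_0(b'^2-b^2)}{b'^2}.$$
On the cylinder ${\bf R}(y)\times S^{n-1}(\xi)$ let $q=p_y$, let $P=P_n$ be the kinetic energy of $S^{n-1}$, and write $a=\xi_1=\cos x$. Consider
\begin{equation}
H=\frac{q^2+P+\alpha\,u\,a}{\Lambda},\qquad\alpha\ne0 .\label{H}
\end{equation}

\begin{coro}\label{smooth}
The Hamiltonian (\ref{H}) defines a real-analytic conservative system on $S^n$ in the following two cases.

1. $\sigma>1$ and $m>0$ on $[-1,1]$.

2. $\sigma=1$ and $m=1+s$. This system is equivalent to (\ref{GC}).
\end{coro}

\noindent{\em Proof.} In the first case put $\gamma_{n+1}=s$ and $\gamma_i=\sqrt{1-s^2}\,\xi_i$. Then
$$H=\frac1m\Big(4(s+\sigma)P_{n+1}+\frac{3s^2+4\sigma s+1}{s+\sigma}P_n+12\alpha\sqrt{s+\sigma}\,\gamma_1\Big).$$
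In the second case put $s=\cos2\vartheta$, $\gamma_{n+1}=\cos\vartheta$ and $\gamma_i=\xi_i\sin\vartheta$. Then
$$\Lambda=\frac{\sin^2\vartheta}{1+3\sin^2\vartheta},\qquad dy=-\frac{d\vartheta}{\sqrt\Lambda},\qquad b=\sqrt2\Big(\frac1{\sin\vartheta}-3\sin\vartheta\Big).$$
These expressions are analytic for $0<\vartheta<\pi$, and $H=P_{n+1}+3P_n+12\sqrt2\,\alpha\gamma_1$. \hfill$\Box$

\medbreak
For $n=2$ these are the systems of \cite{Se}.

\section{A criterion for integrability}

Let $b(y)$ be any solution of (\ref{b}), and let $a(x)$ be any solution of
\begin{equation}
2a''^2+a'a'''=a^2-aa''-a'^2 ,\label{a}
\end{equation}
which is (\ref{b}) with an imaginary argument. We work where $a'b'\ne0$. For constants $c_1,c_2,\kappa,\alpha$ put
\begin{equation}
V=\Lambda_1+\Lambda_2+\alpha(a''b+ab''),\quad\Lambda_1=\frac{c_1+\kappa a^2}{a'^2},\quad\Lambda_2=\frac{c_2+\kappa b^2}{b'^2}.\label{V}
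\end{equation}
With $p=p_x$, $q=p_y$, $A=a'^2a''$ and $B=b'^2b''$, define
\begin{align*}
I&=p^2+\Lambda_1+\alpha a''b,\qquad M=pq\,a'b',\\
T&=M+\kappa ab+\tfrac\alpha4(a'^2b'^2+a^2b^2),\\
Y&=-\tfrac12AB+\tfrac14aa'^2B-\tfrac14Abb'^2-\tfrac14aa'^2bb'^2-\tfrac1{12}a^3b^3,\\
Z&=c_2(\tfrac12a'^2-\tfrac14a^2)-c_1(\tfrac12b'^2+\tfrac14b^2)+\tfrac\kappa2(a'^2b^2-a^2b'^2-a^2b^2)+\alpha Y .
\end{align*}

\begin{theo}\label{crit}
On the zero level of the Hamiltonian $p^2+q^2+V$ the function
\begin{equation}
F=I^3-3\alpha IT-3\kappa(I^2-2\alpha T)+\tfrac32\alpha^2(abM-Ia'^2b'^2)-3\alpha^2Z\label{F}
\end{equation}
is constant along trajectories.
\end{theo}

\noindent{\em Proof.} Let $D=p\partial_x+q\partial_y-\frac12V_x\partial_p-\frac12V_y\partial_q$. Put $v=aa'$, $w=bb'$ and
$$\omega_1=qa''b'-pa'b'',\qquad\omega_2=qv'w-pvw' .$$
Then $DI=\alpha\omega_1$. On the zero level,
$$p^2=I-\Lambda_1-\alpha a''b,\qquad q^2=-I-\Lambda_2-\alpha ab''.$$
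Hence for any functions $f(x)$, $g(y)$,
\begin{align}
D(pqfg)={}&I(qf'g-pfg')-qg\big[(\Lambda_1+\alpha a''b)f'+\tfrac12fV_x\big]\nonumber\\
&-pf\big[(\Lambda_2+\alpha ab'')g'+\tfrac12gV_y\big].\label{fg}
\end{align}
Equations (\ref{a}) and (\ref{b}) say that
$$G_1:=a''^2+\tfrac12a'a'''=\tfrac12(a^2-v'),\qquad G_2:=b''^2+\tfrac12b'b'''=\tfrac12(b^2+w').$$

Take $f=a'$, $g=b'$ in (\ref{fg}). The two brackets are $\kappa a+\alpha(bG_1+\frac12a'^2b'')$ and $\kappa b+\alpha(aG_2+\frac12b'^2a'')$. Therefore
\begin{equation}
DT=I\omega_1+\tfrac\alpha2\omega_2,\qquad D(I^2-2\alpha T)=-\alpha^2\omega_2 .\label{T}
\end{equation}
Take $f=v$, $g=w$. We get $D(abM)=I\omega_2-qw\beta_1-pv\beta_2$, where
\begin{align*}
\beta_1&=c_1+2\kappa a^2+\alpha\big(b(A+aG_1)+\tfrac12aa'^2b''\big),\\
\beta_2&=c_2+2\kappa b^2+\alpha\big(a(B+bG_2)+\tfrac12bb'^2a''\big).
\end{align*}
Eliminating $p^2$ and $q^2$ also gives $M\omega_1=-\frac12I\,D(a'^2b'^2)-\Omega$, where
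$$\Omega=pa'a''(c_2+\kappa b^2+\alpha aB)-qb'b''(c_1+\kappa a^2+\alpha bA).$$
Combining these identities we obtain
$$D\Big(I^3-3\alpha IT+\tfrac32\alpha^2(abM-Ia'^2b'^2)\Big)=3\alpha^2\Xi,$$
$$\Xi=\Omega-\Big(\kappa ab+\tfrac\alpha4(3a'^2b'^2+a^2b^2)\Big)\omega_1-\tfrac12(qw\beta_1+pv\beta_2).$$
By (\ref{T}), it remains to show that $\Xi=DZ-\kappa\omega_2$.

Both sides are linear in $c_1,c_2,\kappa,\alpha$. The terms with $c_1$ and $c_2$ visibly agree. The terms with $\kappa$ agree because $ab\,\omega_1=\omega_2-qwa'^2+pvb'^2$. The coefficients of $\alpha p$ and $\alpha q$ in $\Xi$ are
\begin{align*}
&B(aa'a''+\tfrac34a'^3-\tfrac12a^2a')-\tfrac14bb'^2(a^2a'+aa'a'')-\tfrac14a^2a'b^3,\\
&{-A}(bb'b''+\tfrac34b'^3+\tfrac12b^2b')+\tfrac14aa'^2(b^2b'-bb'b'')-\tfrac14a^3b^2b' .
\end{align*}
By (\ref{a}) and (\ref{b}), $A'=a^2a'-aa'a''-a'^3$ and $B'=b^2b'+bb'b''+b'^3$. So these coefficients equal $Y_x$ and $Y_y$. \hfill$\Box$

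\begin{coro}\label{two}
Let $V_0>0$ and $V_1$ be any two functions of the form (\ref{V}) with the same $a$ and $b$. Then $H=(p^2+q^2+V_1)/V_0$ has an integral of degree six, independent of $H$.
\end{coro}

\noindent{\em Proof.} By the Maupertuis principle, the flow on $H=E$ is a reparametrization of the zero level flow for $V=V_1-EV_0$. Substitute $H$ for $E$ in (\ref{F}). The result has degree six, and on the cone $p^2+q^2=0$ its highest part is $p^6$. \hfill$\Box$

\medbreak
The solutions $a=e^{x/\sqrt3}$, $b=e^y$ give a periodic Toda lattice with the Weyl group of $G_2$, cf.\ \cite{Bo}. The solution $a=\cos x$, together with the second case of Corollary \ref{smooth}, gives a sextic integral for
$$P_3+3P_2+k_1\gamma_1+\frac{k_2}{\gamma_3^2}+k_3\frac{4-3\gamma_3^2}{\gamma_2^2}$$
on $S^2$. Adding an inverse-square term on a mirror is a familiar device for Toda lattices \cite{In}. Here the term with $k_3$ is the centrifugal term of a smooth system on a higher-dimensional sphere.

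\section{The case of Goryachev-Chaplygin on $S^n$}

\begin{lem}\label{ext}
An integral of a conservative system, defined outside a closed submanifold of codimension at least two, extends smoothly across it.
\end{lem}

\noindent{\em Proof.} Near a covector whose velocity is not tangent to the submanifold, compose the integral with the flow for a fixed small time. The result is smooth. It agrees with the integral on the dense set of trajectories missing the submanifold. Such covectors form a nonempty open set in each fibre, so the coefficients extend by interpolation. \hfill$\Box$

\medbreak
Let $J=(L_{ij})_{2\le i<j\le n}$ be the momentum of the symmetry group $O(n-1)$ of (\ref{H}). We come to the first main theorem.

\begin{theo} Let $n\ge3$.

1. Every system of Corollary \ref{smooth} is integrable on $S^n$. A complete set of integrals consists of $H$, $n-2$ quadratic functions of $J$, and an integral $F$ of degree six.

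2. For the system (\ref{GC}), and for the systems with $\sigma>1$, $m=1$, every integral of degree at most five is a function of $H$ and $J$. Hence every complete set of commuting integrals contains one of degree at least six.
\end{theo}

\noindent{\em Proof.} We have $P=p^2+|J|^2/\sin^2x$. Up to a change of time, the motion of $x,y,p,q$ is therefore the flow of Theorem \ref{crit} with
$$a=\cos x,\qquad c_1=|J|^2-\kappa_0H,\qquad c_2=-c_0H,\qquad\kappa=\kappa_0H .$$
Here $I=P-\kappa_0H-\alpha ab$. Apart from functions of $y$, the expression (\ref{F}) involves only $I$, $H$, $|J|^2$, $q$, $pa'$, $a$ and $a'^2=1-a^2$. So $F$ is analytic on the cotangent bundle of the cylinder, and by Lemma \ref{ext} it extends to $S^n$. Its highest part is
$$I_0^3-3\kappa_0KI_0^2,\qquad I_0=P-\kappa_0K .$$
The function $F$ is $O(n-1)$-invariant. Thus $H$, $F$ and the sums $\sum_{2\le i<j\le k}L_{ij}^2$, $3\le k\le n$, commute. Their highest parts are independent. This proves the first statement.

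For the second statement it suffices to treat $n=3$. Indeed, every point of $T^*S^n$ lies in an invariant $T^*S^3$, spanned by the axes $\gamma_1$, $\gamma_{n+1}$ and the plane of the bivector $J$. Moreover, commuting functions of $H$ and $J$ have rank at most $n-1$, since $J$ factors through $T^*S^{n-2}$.

So let $n=3$. We work on the cylinder ${\bf R}\times S^2$. Let $L=(L_1,L_2,L_3)$ be the angular momentum of $S^2$, so that $P=|L|^2$ and $J=L_1$.

\medbreak
{\it Step 1. Every integral of $K$ is a polynomial in $L$ and $K$.}

The function $\Lambda$ has only one critical point. For (\ref{GC}) this is clear. For $\Lambda=b'^{-2}$ it follows from (\ref{b}), which gives $b'b'''=b^2+b'^2>0$ wherever $b''=0$.

So the regular level sets of $(L,K)$ are tori. The angle swept on $S^2$ between consecutive turning points of $y$ is an analytic function of $P/K$. It tends to $\pi$ for nearly meridional geodesics. At the maximum of $\Lambda$ it tends to $\pi(-\frac12(\log\Lambda)'')^{-1/2}$. This value is $4\pi$ for (\ref{GC}). For $\Lambda=b'^{-2}$ it is $\pi(1+b^2/b'^2)^{-1/2}<\pi$, because $b=-u\ne0$ there.

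Hence the flow is irrational on a dense set of tori, and every integral is a function of $L$ and $K$. At a point where $\Lambda$ is maximal, it is a polynomial in $L\in\xi^\perp$ and $q^2$. So it equals $\sum f_j(L)K^j$, where each $f_j$ is a polynomial of bounded degree on every plane through the origin. Such a function $f_j$ is a polynomial.

The same argument on ${\bf R}\times S^1$ shows that all integrals of $K$ there are polynomials in $p$ and $K$.

\medbreak
{\it Step 2. The highest part of an integral of $H$ has the form $\Pi_0(L_1,K)+I_0^2\,\chi(L,K)$.}

Let $\Pi(L,K)$ be the highest part, of degree $d$, and let $\Pi'$ be the part of degree $d-2$. Then $\{\Pi',K\}+\{\Pi,U\}=0$. Put $N=b\,pa'-a\,qb'$. The identities $\Lambda_1a''+\frac12\Lambda_1'a'=\kappa a$ and $\Lambda_2b''+\frac12\Lambda_2'b'=\kappa b$ give
$$\{N,K\}=\tfrac2\alpha I_0U .$$
By the Jacobi identity, $I_0\Pi'+\frac\alpha2\{\Pi,N\}$ commutes with $K$. By Step 1 it is even under $\xi\to-\xi$. But $\{\Pi,N\}$ is odd, so $\{\Pi,N\}$ is divisible by $I_0$.

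Modulo $I_0$ we have $\{\Pi,N\}=\sum_i\Pi_{L_i}\{L_i,N\}$. The part of this sum which is odd in $q$ gives
$$\Pi_{L_2}\xi_3-\Pi_{L_3}\xi_2=0\qquad\mbox{if}\quad|\xi|^2=1,\quad L\cdot\xi=0,\quad I_0=0 .$$
This identity is algebraic and holds for complex values too. The admissible $\xi$ span $L^\perp$, so $(0,-\Pi_{L_3},\Pi_{L_2})$ is proportional to $L$. As $L_1\ne0$ generically, $\Pi_{L_2}=\Pi_{L_3}=0$ on $I_0=0$.

For generic $L_1$ and $K$, the equation $I_0=0$ defines an irreducible conic in the plane $(L_2,L_3)$. The polynomial $\Pi$ is constant on it and has zero gradient there. This proves Step 2.

\medbreak
{\it Step 3. If $d\le5$, then $\chi=0$.}

Subtracting $\Pi_0(L_1,H)$, we get an integral $\tilde F$ with highest part $I_0^2\chi$. Here $\chi$ is a constant or a linear form in $L$. Suppose $\chi\ne0$.

If $\chi$ is a multiple of $L_1$, average $\tilde F$ over $O(2)$ with the sign character. The result has the same highest part and vanishes for $L_1=0$. Dividing it by $L_1$ and using Lemma \ref{ext}, we reduce to constant $\chi$.

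We may therefore assume that $\chi\ne0$ on some invariant cylinder ${\bf R}\times S^1$ whose circle passes through $\xi=(1,0,0)$. On this cylinder there is Selivanova's integral
$$F_3=p^3-3\kappa_0Hp+\tfrac32\alpha(ba''p-b'a'q),$$
as one also checks directly using (\ref{u}). By Step 1, the integrals of degree at most $k$ on this cylinder form a space of dimension $O(k^2)$. Three algebraically independent integrals would give cubic growth. So there is a relation ${\cal R}(H,F_3,\tilde F)=0$, and we may assume that the polynomial ${\cal R}$ is not divisible by its first variable.

Now take $x=\pi/2$ and $q=ip$. Then $H=0$ and
$$F_3=p^3+\tfrac32i\alpha b'(y)\,p,\qquad\tilde F=Cp^d+\dots,\qquad C\ne0,\quad d\in\{4,5\}.$$
For each $y$ these two polynomials parametrize a component of the fixed curve ${\cal R}(0,\cdot,\cdot)=0$. The parametrization is birational, since $3$ and $d$ are coprime. Two such parametrizations of one curve differ by an affine change of $p$. This change can only multiply the coefficient of $p$ in $F_3$ by a cube root of unity. Hence $b'$ takes finitely many values, which is false.

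\medbreak
Thus an integral of degree at most five has the same highest part as a polynomial in $H$ and $L_1$. Induction on the degree completes the proof. \hfill$\Box$

\section{The case of Kovalevskaya and new systems on $S^2$}

Let $G$ be a positive definite quartic form on ${\bf R}^3(\xi)$. For a unit vector $\nu$ and a quadratic form $R$ on $\nu^\perp$ put
\begin{equation}
\tr R=\oint_{|\xi|=1,\ \xi\perp\nu}\frac{R(\xi)}{G(\xi)}\,dl .\label{tr}
\end{equation}
The Hessian of $\phi(\nu)=\frac12\int_{S^2}|\nu\cdot\xi|\,G(\xi)^{-1}$ is $\oint\xi\otimes\xi\,G^{-1}dl$, which is analytic and positive definite on $\nu^\perp$. So $\phi$ is the support function of an analytic, centrally symmetric, strictly convex surface $\Sigma$. If $h$ is its second fundamental form, then $\tr R=h^{ij}R_{ij}$. Such surfaces are real forms of Lie's theta surfaces, see \cite{ACSS}, but we shall not need this.

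For quadratic forms $Q_0,Q_1$ on ${\bf R}^3$ with $\tr Q_0>0$, define on $T^*\Sigma$
\begin{equation}
H=\frac{\tr(p^2+Q_1)}{\tr Q_0},\qquad R=p^2+Q_1-HQ_0,\qquad F=\max_{\xi\in T\setminus0}\frac{R(\xi)^2}{G(\xi)} .\label{HK}
\end{equation}
Here $T$ is the tangent plane, and the covector $p$ is a linear form on $T$.

\begin{theo}
1. The function $F$ is an integral of $H$, of degree at most four. The system is real-analytic and descends to ${\bf R}P^2$.

2. Let the complex curve $G=0$ be nonsingular, let $Q_0=|\xi|^2$, and let $Q_1$ not be proportional to $Q_0$. Then $F$ is independent of $H$, and every integral of degree at most three is a polynomial in $H$.

3. Let, in addition, the eigenvalues of $Q_1$ be distinct. Then a given system arises from at most countably many pairs $(G,Q_1)$ up to $O(3)$. So the family has fifteen parameters modulo equivalence.
\end{theo}

\noindent{\em Proof.} {\it 1.} Let ${\cal E}$ be the plane bundle of quadratic forms on $T\Sigma$ with $\tr R=0$. Let $\nabla$ be the Levi-Civita connection of $\Sigma$, and write $h(v)$ for the linear form $h(v,\cdot)$. The formulas
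$$\mu(R)_k=-\tfrac12(\nabla_kh^{ij})R_{ij},\qquad{\cal D}_vR=\nabla_vR-2h(v)\,\mu(R)$$
define a connection ${\cal D}$ on ${\cal E}$.

On the level $H=E$ put $Q=Q_1-EQ_0$. Up to a change of time, the flow is that of $\frac12\tr(p^2+Q)$. Gauss's formula gives $\nabla_v(Q|_T)=-2h(v)\,Q(\nu,\cdot)$. So the velocity $v$ satisfies $h(v)=p$, and $\nabla_tp=\mu(R)+Q(\nu,\cdot)$. Hence $\nabla_tR=2p\,\mu(R)$, that is, $R$ is ${\cal D}$-parallel along every trajectory.

On an oriented tangent plane write $G=f\bar f$, where the complex quadratic form $f$ has both roots in the upper half-plane. By Cauchy's theorem $\tr f=\oint dl/\bar f=0$. So ${\cal E}$ consists of the forms $R={\rm Re}(cf)$, and the maximum in (\ref{HK}) equals $|c|^2$. This is an analytic metric $|R|^2$ on ${\cal E}$. It remains to prove that ${\cal D}$ preserves it.

Choose $f$ smoothly near a point, and write ${\cal D}_vf=\lambda(v)f+\beta(v)\bar f$. Since $G$ is a constant form on ${\bf R}^3$, we have $\nabla_v(f\bar f)=-h(v)\,\partial_\nu G$. Therefore
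$$(\lambda+\bar\lambda)f\bar f+\beta\bar f^2+\bar\beta f^2=h(v)\,C,$$
where the cubic form $C$ does not depend on $v$.

Suppose $C\ne0$. Then the span of $f^2,f\bar f,\bar f^2$ contains a pencil with a common cubic factor. However, $f$ and $\bar f$ are coprime. So the elements of this span vanishing at a given root of $C$ form a pencil $g\cdot\langle f,\bar f\rangle$, whose common factor $g$ is quadratic. This is a contradiction. Thus $C=0$, so $\beta=0$ and ${\rm Re}\,\lambda=0$, as required.

All the data are even, so $H$ and $F$ descend to ${\bf R}P^2$.

\medbreak
{\it 2.} In a conformal coordinate $z$, the coefficient of $p_z^d$ in an integral of $K$ of degree $d$ is a holomorphic section of $(T^{1,0})^d$, see \cite{Ko}. Let ${\cal A}$ be this coefficient for the highest part $F_4$ of $F$.

For a complex covector with $K(p)=0$ write $p^2=k_1f+k_2\bar f$. Then $F_4=4k_1k_2$. So ${\cal A}$ vanishes exactly where $f$ is a square, that is, where $T$ is a real bitangent of the curve $G=0$. A nonsingular quartic without real points has exactly four real bitangents (Zeuthen; see \cite[Table 1]{PSV}). Hence ${\cal A}$ has eight distinct zeros, and they are simple because $(T^{1,0})^4$ has degree eight. In particular, $F$ is independent of $H$.

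Let $e_1\le e_2\le e_3$ be the eigenvalues of $Q_1$. The substitution $p\to ip$ replaces $Q_1$ by $-Q_1$ and preserves the degrees of integrals. So we may assume $e_2<e_3$.

For $e_2<E<e_3$, the equation $R=0$ means that $T$ touches the cone $Q=0$ and $p^2=-Q|_T\ne0$. Its solutions are closed orbits lying over the boundaries of two discs $\Delta_E^\pm\subset\Sigma$. Along them $R$ is a submersion. Indeed,
$$\delta R=2p\,\delta p-2h(v)\,Q(\nu,\cdot),$$
and $Q(\nu,\cdot)$ does not vanish on $\ker p$, since $Q$ is nondegenerate.

So $R$ is a coordinate on a Poincar\'e section. The return map preserves $F=|R|^2$. Its linear part is the holonomy of ${\cal D}$, which is the rotation by the integral of the curvature over $\Delta_E^\pm$. As $E\to e_2$ the areas of the discs tend to zero, and as $E\to e_3$ the discs fill $\Sigma$. The Euler number of ${\cal E}$ is $\pm4$, so one of the two angles is not constant. It is therefore an irrational multiple of $\pi$ for uncountably many $E$.

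Any integral $\tilde F$ has analytic coefficients, by elliptic regularity. For the above values of $E$, its Taylor series on the section is a series in $F$: the lowest term is invariant under an irrational rotation, and we subtract it and continue. By analyticity, $dH\wedge dF\wedge d\tilde F\equiv0$. Three polynomials on one cotangent plane are algebraically dependent. So $H,F,\tilde F$ satisfy a polynomial relation with constant coefficients.

Write the highest part of $\tilde F$ as $K^jS$, with $S$ of degree $d$ and not divisible by $K$. Then $K,F_4,S$ satisfy a weighted homogeneous relation. Cancel the powers of $K$ and restrict to $K=0$. If $d>0$, we find that the nonzero coefficient ${\cal B}$ of $p_z^d$ in $S$ satisfies ${\cal B}^4={\rm const}\cdot{\cal A}^d$. The zeros of ${\cal A}$ are simple, so $4$ divides $d$. If $\deg\tilde F\le3$, then $S$ must be constant. Subtracting a multiple of $H^j$ and using induction proves the claim.

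\medbreak
{\it 3.} Fix $H=K+U$. By the implicit function theorem, the closed orbits whose return map does not have the eigenvalue $1$ form countably many connected analytic cylinders. Suppose $H$ arises from $(G,Q_1)$. By part 2, $R$ vanishes on one of these cylinders, and the corresponding form for $K-U$ vanishes on a cylinder of $K-U$.

Let $\lambda_-\le\lambda_+$ be the eigenvalues of $Q_1|_T$. On the first cylinder the energy is $\lambda_+$ and $p^2=(\lambda_+Q_0-Q_1)|_T$. On the second it is $-\lambda_-$ and $p^2=(Q_1-\lambda_-Q_0)|_T$. The functions $\lambda_\pm$ are distinct and analytic outside four points, and both cylinders project onto sets with interior points. So the two cylinders determine the tensors $Q_0|_T$ and $Q_1|_T$ everywhere.

By Cohn-Vossen's rigidity theorem they determine $\Sigma$ up to a motion, and hence $Q_1$. They also determine $G$, because the cosine transform is injective on even functions. Modulo $O(3)$ the pairs $(G,Q_1)$ have $15+6-3=18$ parameters. Three of them account for the factors in $K$ and $U$ and the additive constant. \hfill$\Box$

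\medbreak
By passing to the limit, the first statement also holds for $G\ge0$ on the set of planes where $G$ is positive definite. Take
$$G=(\xi_1^2+\xi_2^2)|\xi|^2,\qquad Q_0=\xi_1^2+\xi_2^2 .$$
Let $\theta,\varphi$ be spherical coordinates of $\nu$, and put $t=\cos\theta>0$. Then (\ref{tr}) gives
$$\tr R=\frac{2\pi}{1+t}\Big(\frac{R(e_\theta)}t+R(e_\varphi)\Big),\qquad\tr Q_0=2\pi .$$
The kinetic metric is $4\pi^2(1+t)^{-1}(t^{-1}d\theta^2+\sin^2\theta\,d\varphi^2)$. The substitution $\sin^2\vartheta=(1-t)/(1+t)$ turns it into
$$8\pi^2\Big(d\vartheta^2+\frac{\sin^2\vartheta}{1+\sin^2\vartheta}\,d\varphi^2\Big),$$
a multiple of the metric of $P_3+P_2$. The forms $Q_1=\xi_1\xi_3$, $\xi_1^2-\xi_2^2$, $\xi_1\xi_2$ give the potentials $-\gamma_1$, $\gamma_2^2-\gamma_1^2$, $-\gamma_1\gamma_2$. So the case of Kovalevskaya, together with Goryachev's generalization of it (see \cite{HS}), lies on the boundary of the family.

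\end{document}
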